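# Uniqueness of Stable Enhancements of Higher Homotopy Categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The derived ∞-category of a Grothendieck abelian category is determined by its triangulated homotopy category. Antieau conjectured an analogous statement for higher homotopy categories. We prove it: a presentable stable ∞-category with a left separated $n$-complicial Grothendieck t-structure is determined, among all stable ∞-categories, by its homotopy $(n+1)$-category. The same holds for left complete variants, and for unseparated examples such as ind-coherent sheaves. For $n\ge1$ the given equivalence need not be assumed exact. We also show that one further level of coherence suffices to lift a given equivalence, and that the index $n+1$ is optimal for every $n\ge2$.

## 1. Introduction

This article determines how much of a derived ∞-category is needed to recover all of it.

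For an ∞-category $\mathcal C$, let $\gamma:\mathcal C\to h_n\mathcal C$ be the functor that keeps the objects and replaces each mapping space by its $n$-truncation. Thus $h_n\mathcal C$ is an $(n+1)$-category, and $h\mathcal C=h_0\mathcal C$ is the usual homotopy category.

Suppose $\mathcal C$ is stable and has a t-structure. Following Lurie, we call $\mathcal C$ *$n$-complicial* if every $X\in\mathcal C_{\ge0}$ receives a $\pi_0$-epimorphism from an object of
$$\mathcal C_{[0,n]}=\mathcal C_{\ge0}\cap\mathcal C_{\le n}.$$
We call it *weakly $n$-complicial* if this holds for every truncated $X\in\mathcal C_{\ge0}$. The left separated $n$-complicial Grothendieck t-structures are those of the derived ∞-categories of Grothendieck abelian $(n+1)$-categories [SAG, §C.5.4].

For $n=0$, such a $\mathcal C$ is determined by the triangulated category $h\mathcal C$ [Ant18, Theorem 2 and the appendix]. Antieau conjectured an analog of this theorem for higher homotopy categories [Ant18, Section 8.4]. We formulate the problem as follows.

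**Conjecture 1.1.** A presentable stable ∞-category $\mathcal C$ with a left separated $n$-complicial Grothendieck t-structure is determined, up to equivalence, by $h_n\mathcal C$ with its exact structure.

Our first result proves this in a stronger form.

**Theorem 1.2.** *Let $n\ge0$. Suppose $\mathcal C$ has a Grothendieck t-structure and satisfies one of the following conditions.*

* *(a) $\mathcal C$ is left separated and $n$-complicial.*
* *(b) $\mathcal C$ is left complete and weakly $n$-complicial.*
* *(c) $\mathcal C$ admits an $n$-presentation (Definition 3.3).*

*Suppose $\mathcal D$ is any stable ∞-category and $\Phi:h_n\mathcal C\to h_n\mathcal D$ is an equivalence, assumed triangulated if $n=0$. Then there is an equivalence of ∞-categories $F:\mathcal C\to\mathcal D$ that agrees with $\Phi$ on $\mathcal C_{[0,n]}$.*

We do not assume that $\mathcal D$ is presentable. For $n\ge1$ there is no exactness hypothesis on $\Phi$, so the result is independent of any axiomatization of stable $(n+1)$-categories. Condition (c) includes unseparated examples (Example 3.6).

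The second result lifts the equivalence itself.

**Theorem 1.3.** *Let $n\ge1$, let $\mathcal C$ be as in (a) or (c), and let $\mathcal D$ be stable. For each equivalence $\Phi:h_{n+1}\mathcal C\to h_{n+1}\mathcal D$ there is an equivalence $F:\mathcal C\to\mathcal D$, unique up to equivalence, such that $h_nF\simeq h_n\Phi$.*

The third result shows that the index in Theorem 1.2 cannot be lowered.

**Theorem 1.4.** *For each $n\ge2$ there are connective $n$-truncated ring spectra $R_0$ and $R_1$ such that*
$$h_{n-1}\mathrm{Mod}_{R_0}\simeq h_{n-1}\mathrm{Mod}_{R_1}\qquad\text{and}\qquad \mathrm{Mod}_{R_0}\not\simeq\mathrm{Mod}_{R_1}.$$

### Related Literature

**The triangulated case.** Uniqueness theorems for $n=0$ are due to Lunts–Orlov [LO10], Canonaco–Stellari [CS18], Antieau [Ant18], and Canonaco–Neeman–Stellari [CNS22]. Our contribution concerns $n\ge1$. The plan of comparing two functors one cell at a time comes from [LO10, CS18]. Those arguments use the vanishing of negative Ext groups between generators, which fails for $n\ge1$. Lemma 4.3 replaces that vanishing.

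**Prestable ∞-categories.** Lurie [SAG, Appendix C] reconstructs left separated $n$-complicial categories from their truncated objects; see also [Ste23]. Antieau applied this theory to enhancements. Lemma 3.4 is a variant of Lurie's Gabriel–Popescu theorem.

**Diagrams and filtrations.** Raptis [Rap22] studies diagrams in higher homotopy categories. Lemmas 2.2 and 6.2 are elementary cases of his results. Our use of filtered objects follows Beilinson's realization functor [Bei87], which is applied to the lifting of derived equivalences in [PV18].

**Non-uniqueness.** The use of Hochschild classes of large fields comes from Rizzardo–Van den Bergh [RVdB19]; see [RSVdB26] for further non-unique enhancements. We combine it with the algebraicity theorem of Patchkoria–Pstrągowski [PP21].

### Background

We use homological indexing and write $[X,Y]=\pi_0\mathrm{Map}(X,Y)$. An object is *truncated* if it lies in some $\mathcal C_{\le k}$, and *bounded below* if it lies in some $\mathcal C_{\ge k}$. The truncated objects form a stable subcategory $\mathcal C^+$.

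A t-structure is *left separated* if $\bigcap_k\mathcal C_{\ge k}=0$. It is *left complete* if $\mathcal C\simeq\lim_k\mathcal C_{\le k}$.

A *Grothendieck t-structure* is an accessible, right complete t-structure on a presentable stable ∞-category such that $\mathcal C_{\le0}$ is closed under filtered colimits. In this case $\bigcap_k\mathcal C_{\le k}=0$, and the truncation functors commute with filtered colimits.

### Section Summary

| Content | Statements |
|---|---|
| structure preserved by $\Phi$ | 2.2 and 2.4 |
| existence of presentations | 3.5 and 3.6 |
| comparison of two realization functors | 4.3 and 4.4 |
| proof of Theorem 1.2 | Section 5 |
| proof of Theorem 1.3 | Section 6 |
| proof of Theorem 1.4 | Section 7 |

## 2. Equivalences of Higher Homotopy Categories

This section records the structure that passes along an equivalence of higher homotopy categories.

**Definition 2.1.** An *$n$-equivalence* between stable ∞-categories $\mathcal C$ and $\mathcal D$ is an equivalence $\Phi:h_n\mathcal C\to h_n\mathcal D$, required to be triangulated if $n=0$.

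For $X\in\mathcal C$ we regard $\Phi X$ as an object of $\mathcal D$. A *fiber sequence* $X\to Y\to W$ means a cartesian square whose fourth vertex is zero. It has a connecting morphism $\Omega W\to X$.

**Lemma 2.2.** *Suppose $\Phi$ is an $n$-equivalence.*

1. *The induced equivalence $h\mathcal C\to h\mathcal D$ is triangulated.*
2. *For each fiber sequence $\sigma$ in $\mathcal C$ there are a fiber sequence $\sigma'$ in $\mathcal D$ and an equivalence of squares $\gamma\sigma'\simeq\Phi\gamma\sigma$ in $h_n\mathcal D$, under which the connecting morphisms correspond.*

*Proof.* Suppose $n=0$. Only (2) needs proof. Lift the second morphism of $\Phi\gamma\sigma$ to $\mathcal D$ and take its fiber. The resulting distinguished triangle is isomorphic to the image of the triangle of $\sigma$.

Suppose $n\ge1$. A square is a 2-dimensional simplicial set, so $\Phi\gamma\sigma$ lifts to a square $\sigma'$ in $\mathcal D$ [Rap22, §2.2].

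The set of components of a homotopy pullback of spaces depends only on the 1-truncation of the cospan. For each $U\in\mathcal C$, the squares $\mathrm{Map}(U,\sigma)$ and $\mathrm{Map}(\Phi U,\sigma')$ have equivalent 1-truncations. Hence the map from the initial vertex of $\sigma'$ to the pullback induces a bijection on $[\Phi U,-]$. By the Yoneda lemma in $h\mathcal D$, the square $\sigma'$ is cartesian.

The identity $[U,\Omega W]=\pi_1\mathrm{Map}(U,W)$ gives a natural isomorphism $\Phi\Omega\cong\Omega\Phi$ on homotopy categories. The connecting morphism represents the boundary map
$$\pi_1\mathrm{Map}(U,W)\longrightarrow\pi_0\mathrm{Map}(U,X),$$
which is also determined by the 1-truncated square. This proves (2), and (1) follows. ∎

For the rest of this section, $\mathcal C$ has a Grothendieck t-structure and $\Phi$ is an $n$-equivalence.

**Definition 2.3.** We equip $\mathcal D$ with the t-structure transported along the triangulated equivalence $h\mathcal C\to h\mathcal D$. Sequences $X_\bullet$ in $\mathcal C$ and $Y_\bullet$ in $\mathcal D$ *match* if $\Phi X_\bullet\cong Y_\bullet$ as sequences in $h\mathcal D$. We use the same term for towers.

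**Lemma 2.4.** *The following statements hold.*

1. *$\mathcal D$ is locally small, complete, and cocomplete, and $\Phi$ preserves coproducts and products.*
2. *Every sequence in $\mathcal D$ has a match in $\mathcal C$. For matching sequences there is an isomorphism $\operatorname{colim}Y_k\cong\Phi(\operatorname{colim}X_k)$ in $h\mathcal D$ compatible with the maps from the terms. The dual statements hold for towers.*
3. *$\mathcal D_{\le0}$ is closed under sequential colimits, $\bigcap_k\mathcal D_{\le k}=0$, and $Y\simeq\operatorname{colim}_k\tau_{\ge-k}Y$ for each $Y\in\mathcal D$.*
4. *$\Phi$ restricts to an equivalence of ∞-categories $\Phi_\flat:\mathcal C_{[0,n]}\to\mathcal D_{[0,n]}$.*
5. *If $\mathcal C$ is left complete, then so is $\mathcal D$.*

*Proof.* *Assertion (1).* We have $\pi_i\mathrm{Map}(X,Y)=[X,\Omega^iY]=[\Sigma^iX,Y]$. So the mapping spaces of $\mathcal D$ are small, and coproducts and products in $h\mathcal D$ are coproducts and products in $\mathcal D$. Stability supplies the remaining limits and colimits.

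*Assertion (2).* A sequence in a homotopy category lifts, since $\mathbb N$ is a free category. Its colimit is the cone of $1-\text{shift}$ on the coproduct of its terms. The claim now follows from (1) and Lemma 2.2(1).

*Assertion (3).* The first claim follows from (2), and the second is transported from $\mathcal C$. The cofiber of $\operatorname{colim}\tau_{\ge-k}Y\to Y$ is $\operatorname{colim}\tau_{<-k}Y$. It lies in every $\mathcal D_{\le r}$, so it is zero.

*Assertion (4).* The mapping spaces of both subcategories are already $n$-truncated.

*Assertion (5).* Identify $\lim_k\mathcal D_{\le k}$ with the ∞-category of Postnikov towers. The functor $\mathcal D\to\lim_k\mathcal D_{\le k}$ has a right adjoint, given by the limit. A Postnikov tower in $\mathcal D$ matches a Postnikov tower in $\mathcal C$. By (2) and the left completeness of $\mathcal C$, the counit is an equivalence. The left adjoint is conservative because $\mathcal D$, like $\mathcal C$, is left separated. So it is an equivalence. ∎

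## 3. Presentations by Truncated Objects

In this section we define presentations and construct them under conditions (a) and (b) of Theorem 1.2.

### Modules and Cell Filtrations

**Definition 3.1.** For a small additive ∞-category $\mathcal A$, let $\mathrm{Mod}(\mathcal A)$ be the ∞-category of additive functors $\mathcal A^{\mathrm{op}}\to\mathrm{Sp}$, with the pointwise t-structure. We identify $A\in\mathcal A$ with the connective module that it represents.

* A module is *free* if it is a coproduct of representables.
* A module is *finite* if it lies in the stable subcategory generated by the representables.

We use the following standard facts; see [SAG, §C.1.5], [Kle22], and [HTT, 5.3.5.10].

* Connective modules are equivalent to product-preserving presheaves of spaces on $\mathcal A$.
* The finite modules form the stable hull of $\mathcal A$, and their Ind-completion is $\mathrm{Mod}(\mathcal A)$.
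* Consequently, an additive functor from $\mathcal A$ to a locally small cocomplete stable ∞-category extends uniquely to a colimit-preserving functor $Q$ on $\mathrm{Mod}(\mathcal A)$. Its right adjoint $G$ is given by the mapping spectra $(GX)(A)=\mathrm{map}(QA,X)$.

**Explanation 3.2 (Cell Filtrations).** Each connective module $M$ is the colimit of a sequence
$$0=M_{-1}\to M_0\to M_1\to\cdots$$
in which $M/M_k$ is $(k+1)$-connective and $M_k/M_{k-1}\simeq\Sigma^kP_k$ with $P_k$ free. To construct $M_k$, choose a map $\Sigma^kP_k\to M/M_{k-1}$ that is surjective on $\pi_k$, and pull it back to $M$. Shifting gives cell filtrations of all bounded below modules.

Put $N_k=\Sigma^{-k}M_k$. Rotation gives fiber sequences
$$N_k\longrightarrow P_k\longrightarrow N_{k-1}\tag{3.1}$$
whose connecting morphisms are the desuspensions of the maps $M_{k-1}\to M_k$.

A finite module has a finite cell filtration with every $P_k$ representable. Indeed, $[\Sigma^jA,\Sigma^kA']=0$ for $j<k$, so its cells can be put in order of degree.

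### Existence of Presentations

**Definition 3.3.** Suppose $\mathcal C$ has a Grothendieck t-structure. Consider a t-exact, colimit-preserving functor
$$Q:\mathrm{Mod}(\mathcal A)\longrightarrow\mathcal C$$
with $Q(\mathcal A)\subset\mathcal C_{\le n}$, and let $G$ be its right adjoint.

* We call $Q$ an *$n$-presentation* if the counit $QGX\to X$ is an equivalence for all $X$.
* We call $Q$ a *weak $n$-presentation* if this holds for all truncated $X$.

**Lemma 3.4.** *Suppose $\mathcal C$ has a Grothendieck t-structure, and let $\mathcal T$ be $\mathcal C$ or $\mathcal C^+$. Suppose $\mathcal A\subset\mathcal C_{[0,n]}$ is a small full subcategory such that*

* *$\mathcal A$ is closed under finite sums and under connective covers of fibers, and*
* *for each connective $X\in\mathcal T$, the maps $A\to X$ with $A\in\mathcal A$ are jointly epimorphic on $\pi_0$.*

*Then the induced functor $Q:\mathrm{Mod}(\mathcal A)\to\mathcal C$ is t-exact. For $X\in\mathcal T$, the counit $QGX\to X$ is an isomorphism on homotopy objects.*

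*Proof.* A *cover* of $A\in\mathcal A$ is a family of maps $A_i\to A$ in $\mathcal A$ that is jointly epimorphic on $\pi_0$. Composites of covers are covers. A property holds *locally* if it holds after restriction to each member of some cover.

Call a module *negligible* if all its homotopy classes vanish locally. Negligible modules form a thick subcategory. The second hypothesis has two consequences.

* (i) Suppose $Y_\alpha\to A$ is a filtered system in $\mathcal T$ and $\operatorname{colim}Y_\alpha\to A$ is a $\pi_0$-epimorphism. Then $A$ has a cover each of whose members factors through some $Y_\alpha$.
* (ii) If $X\in\mathcal T$ and all classes in $\pi_jGX$ vanish locally, then $\pi_jX=0$.

*Step 1: The cofiber of the unit $M\to GQM$ is negligible whenever $QM\in\mathcal T$.*

If $M=A'$ is representable, the cofiber is $\tau_{<0}GA'$. Its classes are maps $x:A\to\Sigma^kA'$ with $k\ge1$. The map $\mathrm{fib}(x)\to A$ is a $\pi_0$-epimorphism, so $x$ vanishes locally by (i). The claim for finite $M$ follows by thickness.

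In general, write $M$ as a filtered colimit of finite modules $M_\alpha$. After shifting, it suffices to show that $\pi_0M(A)\to[A,QM]$ is locally surjective and locally injective.

* Given $x:A\to QM$, apply (i) to the objects $A\times_{QM}QM_\alpha$. Locally, $x$ factors through some $QM_\alpha$. By the finite case, it locally comes from $M$.
* Suppose $g:A\to M$ has $Qg=0$. Lift $g$ to maps $g_\beta:A\to M_\beta$ for $\beta\ge\alpha$, and apply (i) to the objects $\mathrm{fib}(Qg_\beta)$. Locally, some $Qg_\beta$ vanishes. By the finite case, $g$ vanishes locally.

*Step 2: Truncations of finite modules are finite.*

Choose a finite cell filtration of $M$. By (3.1),
$$\tau_{\ge0}N_k\simeq\tau_{\ge0}\,\mathrm{fib}(P_k\to\tau_{\ge0}N_{k-1}).$$
By induction and the first hypothesis, each $\tau_{\ge0}N_k$ is representable. Since $M/M_0$ is 1-connective, $\tau_{\ge0}M$ is an extension of $M/M_0$ by $\tau_{\ge0}N_0$. So it is finite.

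*Step 3: $Q$ is t-exact.*

Right t-exactness holds because $\mathcal A\subset\mathcal C_{\ge0}$. If $M\in\mathrm{Mod}(\mathcal A)_{\le0}$ is finite, then $QM$ is truncated. Step 1 and (ii) give $\pi_jQM=0$ for $j>0$, so $QM\in\mathcal C_{\le0}$. By Step 2, every object of $\mathrm{Mod}(\mathcal A)_{\le0}$ is a filtered colimit of such finite modules.

*Step 4: The counit.*

Let $X\in\mathcal T$. Step 3 gives $QGX\in\mathcal T$. Let $Y$ be the fiber of the counit. By a triangle identity, $GY$ is equivalent to the cofiber of $GX\to GQGX$. This is negligible by Step 1, so $\pi_*Y=0$ by (ii). ∎

**Proposition 3.5.** *Condition (a) of Theorem 1.2 implies that $\mathcal C$ has an $n$-presentation. Condition (b) implies that it has a weak $n$-presentation.*

*Proof.* Choose a set of objects $X_s$ such that every object of $\mathcal C_{\ge0}$ is a filtered colimit of them.

In case (a), choose a $\pi_0$-epimorphism to each $X_s$ from an object of $\mathcal C_{[0,n]}$. In case (b), do this for each $\tau_{\le k}X_s$ with $k\ge0$. Close the chosen objects under finite sums and connective covers of fibers.

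Lemma 3.4 applies, with $\mathcal T=\mathcal C$ in case (a) and $\mathcal T=\mathcal C^+$ in case (b). In both cases $\mathcal C$ is left and right separated, so homotopy objects detect equivalences. ∎

**Example 3.6.** Each of the following ∞-categories has an $n$-presentation.

1. **Modules and quasi-coherent sheaves.** Condition (a) holds for $\mathrm{Mod}_R$ when $R$ is a connective $n$-truncated ring spectrum. It also holds for $\mathrm{QCoh}(X)$ when $X$ is a quasi-projective derived scheme over a field with $n$-truncated structure sheaf. Sums of line bundles provide the required epimorphisms.

2. **Ind-completions.** Suppose $\mathcal K$ is a small stable ∞-category with a bounded $n$-complicial t-structure. Then $\mathrm{Ind}(\mathcal K)$ has a Grothendieck t-structure [SAG, §C.2.4]. Apply Lemma 3.4 to $\mathcal A=\mathcal K_{[0,n]}$. For $X\in\mathcal K$, the counit has a truncated fiber with no homotopy, so it is an equivalence. Both $Q$ and $G$ preserve filtered colimits, so $Q$ is an $n$-presentation. This includes $\mathrm{IndCoh}(X)$ for $X$ as in (1).

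3. **Sheaves.** For $R$ as in (1), consider sheaves of $R$-modules on an ordinary small site, without hypercompletion. Take $\mathcal A$ to consist of the finite sums of free $R$-module presheaves on objects of the site, and take $Q$ to be sheafification.

The categories in (2) and (3) need not be left separated.

## 4. Comparing Two Realization Functors

Throughout Sections 4 and 5, $Q:\mathrm{Mod}(\mathcal A)\to\mathcal C$ is a weak $n$-presentation and $\Phi:h_n\mathcal C\to h_n\mathcal D$ is an $n$-equivalence.

**Definition 4.1.** Let
$$Q':\mathrm{Mod}(\mathcal A)\longrightarrow\mathcal D$$
be the colimit-preserving extension of $\Phi_\flat\circ Q|_{\mathcal A}$, and let $G'$ be its right adjoint. We identify $Q'\Sigma^jA$ with $\Phi Q\Sigma^jA$ in $h\mathcal D$, using Lemma 2.2(1).

We compare $Q'$ with $\Phi Q$ by induction over a cell filtration. The induction hypothesis prescribes the comparison on a connective cover, as follows.

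**Definition 4.2.** Define $W_{\mathcal C}:h_n\mathcal C\to\mathrm{Mod}(\mathcal A)_{\ge0}$ by the product-preserving presheaves
$$W_{\mathcal C}(X)=\mathrm{Map}_{h_n\mathcal C}(Q(-),X).$$
Define $W_{\mathcal D}$ in the same way using $Q'$. There are equivalences of functors
$$W_{\mathcal C}\gamma\simeq\tau_{[0,n]}G,\qquad W_{\mathcal D}\gamma\simeq\tau_{[0,n]}G',\qquad W_{\mathcal D}\Phi\simeq W_{\mathcal C}.$$
The unit of $Q\dashv G$ therefore gives a natural transformation
$$u_N:\tau_{\ge0}N\longrightarrow\tau_{[0,n]}GQN\simeq W_{\mathcal D}\Phi\gamma QN.\tag{4.1}$$

Call $N$ *admissible* if $QN\in\mathcal C_{\le n}$. For admissible $N$, the target of $u_N$ is $\tau_{\ge0}G'\Phi QN$. So $u_N$ is adjoint to a morphism
$$c_N:Q'\tau_{\ge0}N\longrightarrow\Phi QN\qquad\text{in }\mathcal D.$$
A morphism $Q'N\to\Phi QN$ is *normalized* if its restriction to $Q'\tau_{\ge0}N$ is homotopic to $c_N$.

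Suppose $N$ is admissible, and suppose $g:A\to N$ with $A$ representable. Let $\tilde g$ be its lift to $\tau_{\ge0}N$. Evaluating (4.1) on $\pi_0$ at $A$ gives
$$c_N\circ Q'\tilde g=\Phi Qg\qquad\text{in }h\mathcal D.\tag{4.2}$$
Each free module $P$ is admissible. By (4.2) and Lemma 2.4(1), the morphism $c_P$ is an equivalence.

**Lemma 4.3.** *Suppose $\sigma=(N'\to P\to N)$ is a fiber sequence with $P$ free and $N$ admissible. Suppose $\theta:Q'N\to\Phi QN$ is a normalized equivalence. Then $N'$ is admissible. Moreover, there is a normalized equivalence $\theta':Q'N'\to\Phi QN'$ such that $\Omega\theta$ and $\theta'$ commute with the connecting morphisms in $h\mathcal D$.*

*Proof.* The module $N'$ is admissible because $\mathcal C_{\le n}$ is closed under fibers. Apply Lemma 2.2(2) to $Q\sigma$ to obtain a fiber sequence
$$\sigma'=(\Phi QN'\to\Phi QP\to\Phi QN)$$
in $\mathcal D$. All its vertices lie in $\mathcal D_{\le n}$. Evaluating (4.1) on $\sigma$ therefore gives a map of squares
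$$\tau_{\ge0}\sigma\longrightarrow W_{\mathcal D}\Phi\gamma Q\sigma\simeq W_{\mathcal D}\gamma\sigma'\simeq\tau_{\ge0}G'\sigma'.$$
Its adjoint is a map of squares in the ∞-category $\mathcal D$,
$$c:Q'\tau_{\ge0}\sigma\longrightarrow\sigma',$$
with components $c_{N'}$, $c_P$, and $c_N$.

We extend $c$ along $Q'\tau_{\ge0}\sigma\to Q'\sigma$. Since $\sigma'$ is cartesian, a map from any square into $\sigma'$ is the same as a map of the underlying cospans. The map of cospans
$$(P\to\tau_{\ge0}N\leftarrow0)\longrightarrow(P\to N\leftarrow0)$$
is an equivalence at both outer vertices. So an extension of $c$ is the same as an extension of $c_N$ along $Q'\tau_{\ge0}N\to Q'N$. The normalized morphism $\theta$ provides one.

We obtain a map of fiber sequences $Q'\sigma\to\sigma'$ with components $\theta'$, $c_P$, and $\theta$. The last two are equivalences, so $\theta'$ is an equivalence. It is normalized because the map extends $c$. Finally, a map of fiber sequences commutes with the connecting morphisms, and the connecting morphism of $\sigma'$ is the image under $\Phi$ of that of $Q\sigma$. ∎

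**Proposition 4.4.** *For each bounded below module $M$ there is an isomorphism $\theta:Q'M\to\Phi QM$ in $h\mathcal D$ such that*
$$\theta\circ Q'g=\Phi Qg$$
*for all $A\in\mathcal A$, all $j\in\mathbb Z$, and all $g:\Sigma^jA\to M$.*

*Proof.* After shifting, we may assume that $M$ is connective. Choose a cell filtration. Starting from $N_{-1}=0$, apply Lemma 4.3 to the sequences (3.1). This gives normalized equivalences $Q'N_k\to\Phi QN_k$ for all $k$.

Their suspensions $\theta_k:Q'M_k\to\Phi QM_k$ commute with the transition maps in $h\mathcal D$. By Lemma 2.4(2), they extend to an isomorphism $\theta:Q'M\to\Phi QM$.

A map $g:\Sigma^jA\to M$ is zero if $j<0$. If $j\ge0$, it factors through $M_j$, because $M/M_j$ is $(j+1)$-connective. The factorization is the $j$-fold suspension of a map $A\to N_j$. For that map, the required identity follows from normalization and (4.2). ∎

## 5. Uniqueness of Enhancements

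If $Q$ is an $n$-presentation, put $(\mathcal T,\mathcal T')=(\mathcal C,\mathcal D)$. Otherwise put $(\mathcal T,\mathcal T')=(\mathcal C^+,\mathcal D^+)$.

**Proposition 5.1.** *The functor $F=Q'G$ restricts to a t-exact equivalence $\mathcal T\to\mathcal T'$. Its restriction to $\mathcal C_{[0,n]}$ is equivalent to $\Phi_\flat$.*

*Proof.* *Step 1: $Q'$ is t-exact.*

It is right t-exact because it sends $\mathcal A$ into $\mathcal D_{\ge0}$. Let $M\in\mathrm{Mod}(\mathcal A)_{\le0}$. By Proposition 4.4,
$$Q'\tau_{\ge-k}M\cong\Phi Q\tau_{\ge-k}M\in\mathcal D_{\le0}.$$
The sequential colimit $Q'M$ lies in $\mathcal D_{\le0}$ by Lemma 2.4(3). Since $G$ is left t-exact, so is $F$. In particular, $F$ sends $\mathcal T$ into $\mathcal T'$.

*Step 2: $Q$ and $Q'$ have the same kernel.*

By t-exactness and preservation of colimits, each functor annihilates $M$ if and only if it annihilates every $\tau_{\ge-k}M$. For these modules, apply Proposition 4.4. It follows that $Q$ and $Q'$ invert the same morphisms.

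*Step 3: For $X\in\mathcal T$ and $M=GX$, the unit $M\to G'Q'M$ is an equivalence.*

We must show that
$$Q':[\Sigma^jA,M]\longrightarrow[Q'\Sigma^jA,Q'M]\tag{5.1}$$
is bijective for all $A$ and $j$. The corresponding map for $Q$ is bijective. Indeed, the counit at $X$ is an equivalence, so $M\to GQM$ is an equivalence by a triangle identity.

By t-exactness, replacing $M$ with $\tau_{\ge j}M$ changes neither map. After this replacement, Proposition 4.4 identifies (5.1) with the map for $Q$ followed by $\Phi$. So (5.1) is bijective.

*Step 4: $F$ is fully faithful.*

For $X,Y\in\mathcal T$, Step 3 gives
$$\mathrm{Map}(FX,FY)\simeq\mathrm{Map}(GX,GY)\simeq\mathrm{Map}(QGX,Y)\simeq\mathrm{Map}(X,Y).$$

*Step 5: $F$ is t-exact and essentially surjective.*

Suppose $X\in\mathcal T\cap\mathcal C_{\ge j}$. Then $Q\tau_{<j}GX\simeq\tau_{<j}X=0$. Step 2 and Proposition 4.4 give
$$FX\simeq Q'\tau_{\ge j}GX\cong\Phi Q\tau_{\ge j}GX\cong\Phi X.\tag{5.2}$$
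Thus $F$ is right t-exact, and its image contains every bounded below object of $\mathcal T'$.

Let $Y\in\mathcal T'$. By Step 4, the sequence $\tau_{\ge-k}Y$ is the image of a sequence $X_k$ of bounded below objects of $\mathcal T$. If $Y\in\mathcal D_{\le r}$, then (5.2) gives $X_k\in\mathcal C_{\le r}$ for all $k$. So in either case $X=\operatorname{colim}X_k$ lies in $\mathcal T$.

The map $\operatorname{colim}GX_k\to GX$ is inverted by $Q$, and hence by $Q'$. Therefore, by Lemma 2.4(3),
$$FX\simeq\operatorname{colim}\tau_{\ge-k}Y\simeq Y.$$

*Step 6: The restriction to $\mathcal C_{[0,n]}$.*

By Steps 3 and 5, the counit $Q'G'Y\to Y$ is an equivalence for $Y\in\mathcal T'$. Using Definition 4.2, we obtain equivalences natural in $X\in\mathcal C_{[0,n]}$:
$$FX\simeq Q'\tau_{\ge0}GX\simeq Q'\tau_{\ge0}G'\Phi_\flat X\simeq\Phi_\flat X.\qquad∎$$

*Proof of Theorem 1.2.* Under condition (c), Proposition 5.1 gives the result. Condition (a) implies (c) by Proposition 3.5.

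Under condition (b), the same two propositions give a t-exact equivalence $\mathcal C^+\to\mathcal D^+$ extending $\Phi_\flat$. By Lemma 2.4(5), $\mathcal D$ is left complete. Hence
$$\mathcal C\simeq\lim_k\mathcal C_{\le k}\simeq\lim_k\mathcal D_{\le k}\simeq\mathcal D.\qquad∎$$

## 6. Lifting Equivalences

In this section $n\ge1$, the functor $Q:\mathrm{Mod}(\mathcal A)\to\mathcal C$ is an $n$-presentation, and $\Phi:h_{n+1}\mathcal C\to h_{n+1}\mathcal D$ is an equivalence. The proof of Theorem 1.3 has two ingredients.

* Lemmas 6.2 and 6.3 show that $\Phi$ induces an equivalence between certain ∞-categories of filtered objects.
* Lemma 6.4 constructs such filtrations functorially over an ordinary category.

### Filtered Objects

**Definition 6.1.** For $Z\in\mathrm{Fun}(\mathbb Z,\mathcal C)$, put $\mathrm{gr}_kZ=\mathrm{cofib}(Z_{k-1}\to Z_k)$. Let $\mathcal H_{\mathcal C}$ be the full subcategory of those $Z$ such that
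$$Z_k\in\mathcal C_{\le k+n}\quad\text{and}\quad\mathrm{gr}_kZ\in\mathcal C_{\ge k}\qquad\text{for all }k.$$
Define $\mathcal H_{\mathcal D}$ likewise.

**Lemma 6.2.** *The functor $\Phi$ induces an equivalence*
$$\Phi^{\mathbb Z}:h_n\mathrm{Fun}(\mathbb Z,\mathcal C)\longrightarrow h_n\mathrm{Fun}(\mathbb Z,\mathcal D)$$
*such that $h_n(\operatorname{colim})\circ\Phi^{\mathbb Z}\simeq h_n\Phi\circ h_n(\operatorname{colim})$.*

*Proof.* The poset $\mathbb Z$ is the free category on a linear graph. So the functor
$$\mathrm{Fun}(\mathbb Z,\mathcal C)\longrightarrow\mathrm{Fun}(\mathbb Z,h_{n+1}\mathcal C)$$
is essentially surjective. On either side, mapping spaces are homotopy equalizers of
$$\prod_k\mathrm{Map}(Z_k,Z'_k)\rightrightarrows\prod_k\mathrm{Map}(Z_k,Z'_{k+1}).$$
The $n$-truncation of a homotopy equalizer depends only on the $(n+1)$-truncation of its diagram. So this functor becomes an equivalence after applying $h_n$. The same holds for $\mathcal D$, and this defines $\Phi^{\mathbb Z}$.

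By construction, $\Phi^{\mathbb Z}$ commutes with the constant diagram functors. Adjunctions pass to $h_n$, so it also commutes with their left adjoints. ∎

**Lemma 6.3.** *The mapping spaces of $\mathcal H_{\mathcal C}$ and $\mathcal H_{\mathcal D}$ are $n$-truncated. Consequently, $\Phi^{\mathbb Z}$ restricts to an equivalence of ∞-categories $\Phi_{\mathcal H}:\mathcal H_{\mathcal C}\to\mathcal H_{\mathcal D}$.*

*Proof.* Fix $Z\in\mathcal H_{\mathcal C}$. The class of sequences $Z'$ for which $\mathrm{Map}(Z,Z')$ is $n$-truncated is closed under limits and extensions. We show that it contains every $Z'$ with $Z'_k\in\mathcal C_{\le k+n}$ for all $k$.

* If $Z'$ is concentrated in index $k$, then $\mathrm{Map}(Z,Z')\simeq\mathrm{Map}(\mathrm{gr}_kZ,Z'_k)$. This space is $n$-truncated.
* Suppose $Z'$ vanishes in indices at most $a$. Then it is the limit, as $b\to\infty$, of its quotients supported in $(a,b]$. These are finite extensions of sequences of the first kind.
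* In general, define $Z^{(a)}$ by $Z^{(a)}_k=Z'_{\min(k,a)}$. Then $Z'/Z^{(a)}$ vanishes in indices at most $a$, and its $k$-th term lies in $\mathcal C_{\le k+n}$. Moreover,
$$\lim_{a\to-\infty}Z'_a\in\bigcap_r\mathcal C_{\le r}=0.$$
Hence $Z'\simeq\lim_{a\to-\infty}Z'/Z^{(a)}$.

By Lemma 2.4, the same argument applies to $\mathcal D$. The conditions in Definition 6.1 depend only on the underlying sequence in the triangulated homotopy category, so $\Phi^{\mathbb Z}$ preserves and reflects them. ∎

### Functorial Filtrations

**Lemma 6.4.** *Suppose $I$ is an ordinary category, possibly large, such that $\coprod_jI(j,i)$ is small for each $i$. Then every functor $q:I\to\mathcal C$ admits a lift $\tilde q:I\to\mathcal H_{\mathcal C}$ with $\operatorname{colim}\circ\,\tilde q\simeq q$.*

*Proof.* We work in $\mathrm{Fun}(I,\mathrm{Mod}(\mathcal A))$ and read connectivity and truncation conditions pointwise. Call a diagram *free* if it has the form
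$$P(i)=\bigoplus_{j\to i}P_j$$
for a family of free modules $P_j$. Then $\mathrm{Map}(P,L)\simeq\prod_j\mathrm{Map}(P_j,L(j))$. Free diagrams have three properties.

* Every connective diagram receives a $\pi_0$-surjection from a free diagram.
* If $P$ is free and $L$ is 1-connective, then $[P,L]=0$.
* If $P$ is free, then $QP$ takes values in $\mathcal C_{[0,n]}$. This uses that the morphisms of $I$ form sets.

In particular, the construction of Explanation 3.2 gives cell filtrations of uniformly bounded below diagrams.

Call a map $M'\to M$ a *$k$-approximation* if its cofiber is $(k+1)$-connective and $QM'$ takes values in $\mathcal C_{\le k+n}$. We claim that every diagram $M$ has one.

For $r\ge-k$, let $U^r$ be the $k$-th stage of a cell filtration of $\tau_{\ge-r}M$. It is a finite extension of diagrams $\Sigma^jP$ with $j\le k$ and $P$ free. So every map from $U^r$ to a $(k+1)$-connective diagram is null. Hence the composite $U^r\to\tau_{\ge-r-1}M$ lifts to $U^{r+1}$. The induced map $\operatorname{colim}_rU^r\to M$ is a $k$-approximation, because $\mathcal C_{\le k+n}$ is closed under filtered colimits.

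Now put $M=Gq$, and choose a 0-approximation $M_0\to M$.

* For $k\le0$, choose a $(k-1)$-approximation $M_{k-1}\to M_k$.
* For $k>0$, construct $M_k$ from $M_{k-1}$ by attaching a free diagram in degree $k$, as in Explanation 3.2.

Then $\operatorname{colim}M_k\simeq M$, and $\tilde q=QM_\bullet$ takes values in $\mathcal H_{\mathcal C}$. Its colimit is $QGq\simeq q$. ∎

We also need Joyal's delocalization theorem [Stv17, Theorem 1.3]. It states that, for a quasi-category $\mathcal C$ with category of simplices $I$, the last vertex functor $q:I\to\mathcal C$ is a localization. That is, restriction along $q$ identifies functors on $\mathcal C$ with those functors on $I$ that invert the morphisms inverted by $q$. Each object of $I$ is the target of only countably many morphisms, so Lemma 6.4 applies.

*Proof of Theorem 1.3.* By Proposition 3.5, $\mathcal C$ has an $n$-presentation. Take $q$ as above, choose $\tilde q$ by Lemma 6.4, and consider the functor
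$$f=\operatorname{colim}\circ\,\Phi_{\mathcal H}\circ\tilde q:I\longrightarrow\mathcal D.$$
Write $\gamma$ for the functors to $h_n\mathcal C$ and $h_n\mathcal D$. Lemma 6.2 gives
$$\gamma f\simeq h_n\Phi\circ\gamma q.\tag{6.1}$$
Since $\gamma$ is conservative, $f$ inverts the morphisms inverted by $q$. Thus $f\simeq Fq$ for a functor $F:\mathcal C\to\mathcal D$. Restriction along $q$ is fully faithful, so (6.1) yields $h_nF\simeq h_n\Phi$.

*$F$ is an equivalence.* The functor $hF$ is an equivalence, so $F$ preserves zero objects. Since $n\ge1$, the map
$$[X,\Omega Y]=\pi_1\mathrm{Map}(X,Y)\longrightarrow\pi_1\mathrm{Map}(FX,FY)=[FX,\Omega FY]$$
is bijective. By the Yoneda lemma, the comparison $F\Omega Y\to\Omega FY$ is an equivalence. Hence $F$ is exact [HA, 1.4.2.14]. An exact functor that induces an equivalence of homotopy categories is an equivalence.

*Uniqueness.* The functor $h_nF$ determines the restriction of $F$ to $\mathcal C_{[0,n]}$, and hence determines $FQ|_{\mathcal A}$. This determines the colimit-preserving functor $FQ$, and therefore $F\simeq FQG$. ∎

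## 7. Optimality of the Index

We use the following result, restated with our indexing.

**Theorem 7.1** ([PP21, Example 1.2]). *Suppose $S$ is an $\mathbb E_1$-ring spectrum such that $\pi_*S$ is concentrated in degrees divisible by $N$ and has graded global dimension $d<N$. Then*
$$h_{N-d-1}\mathrm{Mod}_S\simeq h_{N-d-1}\mathcal D(\pi_*S),$$
*where $\mathcal D(\pi_*S)$ is the derived ∞-category of $\pi_*S$ with zero differential.*

**Definition 7.2.** Fix $n\ge2$, and let $K=\mathbb Q(x_1,\dots,x_{n+2})$. The cup product of the partial derivatives is the normalized Hochschild cocycle
$$\eta(a_1,\dots,a_{n+2})=\partial_1a_1\cdots\partial_{n+2}a_{n+2}.$$
For $\lambda\in\{0,1\}$, let $R_\lambda$ be the minimal $A_\infty$-algebra over $\mathbb Q$ given by the following data.

* The underlying graded algebra is $K[\epsilon]/(\epsilon^2)$, with $\epsilon$ central of degree $n$.
* The operation $m_{n+2}$ is $\lambda\eta\epsilon$ on inputs from $K$, and is zero if some input lies in $K\epsilon$.
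* All other higher operations vanish.

For degree reasons, the $A_\infty$ relations reduce to the cocycle condition for $\eta$. We regard $R_\lambda$ as a connective $n$-truncated ring spectrum.

**Lemma 7.3.** *The ∞-categories $\mathrm{Mod}_{R_0}$ and $\mathrm{Mod}_{R_1}$ are not equivalent.*

*Proof.* Since $R_0$ is a dg $K$-algebra, the endomorphism ring spectrum of each $R_0$-module is a $K$-algebra. An equivalence would therefore give a map of $\mathbb E_1$-rings $K\to R_1$. Both rings are rational, so this map is represented by an $A_\infty$-morphism $f$ over $\mathbb Q$.

For degree reasons, only $f_1$ and $f_{n+1}$ can be nonzero. The component $f_1$ is a field embedding $K\to K$. The relation in arity $n+2$ says that $\eta\circ f_1^{\otimes(n+2)}$ is a Hochschild coboundary with coefficients in a symmetric $K$-bimodule.

Antisymmetrization annihilates such coboundaries. Evaluating the antisymmetrization at $(x_1,\dots,x_{n+2})$ gives
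$$\det\big(\partial_if_1(x_j)\big)=0.$$
The elements $f_1(x_j)$ are algebraically independent, so this contradicts the Jacobian criterion. ∎

*Proof of Theorem 1.4.* By Lemma 7.3, it remains to construct the equivalence on $h_{n-1}$. Put $R=R_\lambda$, regard $K=\pi_0R$ as an $R$-module, and put
$$S=S_\lambda=\mathrm{End}_R(K).$$

*Step 1: The homotopy ring of $S$.*

The Postnikov sequence of $R$ is
$$\Sigma^nK\longrightarrow R\longrightarrow K\xrightarrow{\ t\ }\Sigma^{n+1}K.$$
Applying $\mathrm{map}_R(-,K)$ gives a cofiber sequence $\Sigma^{-n-1}S\to S\to K$, whose first map is multiplication by $t$. Moreover, $\pi_0S=K$ and $\pi_jS=0$ for $j>0$. Hence the powers of $t$ form a $K$-basis of $\pi_*S$.

Each $a\in K$ defines an endomorphism of the module $R$, which acts by $a$ on both homotopy groups. By naturality of the Postnikov sequence, $a$ commutes with $t$. Thus
$$\pi_*S=K[t],\qquad |t|=-(n+1).$$
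Theorem 7.1 with $N=n+1$ and $d=1$ now gives an equivalence
$$h_{n-1}\mathrm{Mod}_{S_0}\simeq h_{n-1}\mathrm{Mod}_{S_1}.\tag{7.1}$$
Since $n-1\ge1$, it is triangulated on homotopy categories by Lemma 2.2.

*Step 2: Recovering $R$-modules.*

The functor $\mathrm{map}_R(K,-)$ identifies the thick subcategory generated by $K$ with the compact $S$-modules. That subcategory contains $R$, which corresponds to a shift of $S/t$. Hence $\mathrm{Mod}_R$ is equivalent to the localizing subcategory of $\mathrm{Mod}_S$ generated by $S/t$.

The graded ring $K[t]$ has global dimension one, so an $S$-module is determined up to equivalence by its homotopy module. Each compact $S$-module is therefore a finite sum of shifts of $S$ and of the modules $S/t^j$. It follows that the thick subcategory generated by $S/t$ consists exactly of the compact objects $X$ such that
$$[X,\Sigma^iX]=0\qquad\text{for }|i|\gg0.$$

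This description is preserved by triangulated equivalences. So (7.1) restricts to the localizing subcategories generated by $S_0/t$ and $S_1/t$. This gives $h_{n-1}\mathrm{Mod}_{R_0}\simeq h_{n-1}\mathrm{Mod}_{R_1}$. ∎

**Remark 7.4.** Left separatedness cannot simply be deleted from condition (a). Every presentable stable ∞-category has the Grothendieck t-structure with $\mathcal C_{\ge0}=\mathcal C$, and this t-structure is 0-complicial. By Theorem 1.4, no fixed $h_m$ determines all such categories.

## 8. Open Questions

**Question 8.1.** For $n=1$, Theorem 7.1 still gives an equivalence of categories (7.1), but Lemma 2.2 no longer shows that it is triangulated. Are $h\mathrm{Mod}_{R_0}$ and $h\mathrm{Mod}_{R_1}$ equivalent as triangulated categories in this case?

**Question 8.2.** In Theorem 1.2 with $n\ge1$, can $F$ always be chosen so that $h_{n-1}F\simeq h_{n-1}\Phi$? Under conditions (a) and (c), Theorem 1.3 gives a positive answer whenever $\Phi$ extends to $h_{n+1}$.

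## References

[Ant18] B. Antieau, *On the uniqueness of ∞-categorical enhancements of triangulated categories*, arXiv:1812.01526.

[Bei87] A. Beilinson, *On the derived category of perverse sheaves*, in K-Theory, Arithmetic and Geometry, Lecture Notes in Math. 1289, Springer, 1987.

[CNS22] A. Canonaco, A. Neeman, and P. Stellari, *Uniqueness of enhancements for derived and geometric categories*, Forum Math. Sigma 10 (2022). arXiv:2101.04404.

[CS18] A. Canonaco and P. Stellari, *Uniqueness of dg enhancements for the derived category of a Grothendieck category*, J. Eur. Math. Soc. 20 (2018). arXiv:1507.05509.

[Kle22] J. Klemenc, *The stable hull of an exact ∞-category*, Homology Homotopy Appl. 24 (2022).

[LO10] V. Lunts and D. Orlov, *Uniqueness of enhancement for triangulated categories*, J. Amer. Math. Soc. 23 (2010).

[HTT] J. Lurie, *Higher Topos Theory*, Ann. of Math. Studies 170, Princeton University Press, 2009.

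[HA] J. Lurie, *Higher Algebra*, 2017.

[SAG] J. Lurie, *Spectral Algebraic Geometry*, 2018.

[PP21] I. Patchkoria and P. Pstrągowski, *Adams spectral sequences and Franke's algebraicity conjecture*, arXiv:2110.03669.

[PV18] C. Psaroudakis and J. Vitória, *Realisation functors in tilting theory*, Math. Z. 288 (2018).

[Rap22] G. Raptis, *Higher homotopy categories, higher derivators, and K-theory*, Forum Math. Sigma 10 (2022). arXiv:1910.04117.

[RSVdB26] A. Rizzardo, J. Symons, and M. Van den Bergh, *New examples of non-unique enhancements for triangulated categories*, arXiv:2603.25117.

[RVdB19] A. Rizzardo and M. Van den Bergh, *A note on non-unique enhancements*, Proc. Amer. Math. Soc. 147 (2019).

[Ste23] G. Stefanich, *Derived ∞-categories as exact completions*, arXiv:2310.12925.

[Stv17] D. Stevenson, *Covariant model structures and simplicial localization*, North-West. Eur. J. Math. 3 (2017).
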